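\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TS}{\mathrm{TSSCPP}}
\newcommand{\ex}{\operatorname{ex}}
\title{Inequalities and facets of the TSSCPP polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Magog matrices are $n\times n$ matrices with entries $0$, $1$, or $-1$ which encode totally symmetric self-complementary plane partitions (TSSCPPs). Holmlund and Striker introduced their convex hull, the TSSCPP polytope, and left open its inequality description and its number of facets. We realize this polytope as a projection of an order polytope of dimension $\binom{n+1}{3}$ and obtain a complete inequality description in terms of flows, with a rank test for facets. We then prove that there are at least $2^{n^2/40-n}$ facets, which is sharp up to a factor $O(\log n)$ in the exponent. We also show that the diameter is two for every $n\ge 3$.
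\end{abstract}

\section{Introduction}
Totally symmetric self-complementary plane partitions (TSSCPPs) in a cube of side $2n$ are counted by the same product as $n\times n$ alternating sign matrices (ASMs) \cite{Andrews,Kuperberg,Zeilberger}. The convex hull of the ASMs is well understood, and its facets are given by bounds on partial row and column sums \cite{BK,StrikerPolytope}. Holmlund and Striker \cite{HS} encoded TSSCPPs as \emph{magog matrices} and studied their convex hull $\TS(n)$. They found several families of valid inequalities and observed that these do not describe the polytope \cite[Remark 4.6]{HS}. They also computed that $\TS(6)$ has $162$ facets, and remarked that if the number of facets is a polynomial in $n$, then its degree appears to exceed two.

In this paper we give a complete inequality description of $\TS(n)$ and show that the number of facets is exponential in the dimension $(n-1)^2$. Thus there is no polynomial formula for the number of facets, and no description of polynomial size in the matrix entries alone. There is, however, a description of size $O(n^3)$ with auxiliary variables.

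\section{Magog matrices and the magog poset}
\label{sec:poset}
Throughout, $n\ge2$. We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$. TSSCPPs in a cube of side $2n$ are in bijection with the following arrays; see \cite{StrikerPoset,HS}.

\begin{definition}
A \emph{magog triangle} of order $n$ is an array $t_{i,j}\in[n]$, $1\le j\le i\le n$, with
\begin{equation}
\label{eq:magog}
t_{i,j}<t_{i,j+1}\qquad\mbox{and}\qquad t_{i+1,j+1}\le t_{i,j}+1
\end{equation}
whenever these entries exist. Let $S_i$ be the set of entries in row $i$, and let $S_0=\emptyset$. The corresponding \emph{magog matrix} has as its $i$th row the indicator vector of $S_i$ minus that of $S_{i-1}$. The polytope $\TS(n)$ is the convex hull of the $n\times n$ magog matrices.
\end{definition}

\[
\begin{array}{c}
\mbox{Magog triangle}\\
\begin{array}{ccccccc}
 & & &4& & & \\
 & &2& &3& & \\
 &1& &2& &4& \\
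1& &2& &3& &4
\end{array}
\end{array}
\Longleftrightarrow
\begin{array}{c}
\mbox{Magog matrix}\\
\left(\begin{array}{rrrr}
0&0&0&1\\
0&1&1&-1\\
1&0&-1&1\\
0&0&1&0
\end{array}\right)
\end{array}
\Longleftrightarrow
\begin{array}{c}
\mbox{Corner sums}\\
\begin{array}{cccc}
0&0&0&1\\
0&1&2&2\\
1&2&2&3\\
1&2&3&4
\end{array}
\end{array}
\]

Other encodings of magog matrices are developed by Bansal and Striker \cite{BS}. We will use two systems of coordinates. For a real matrix $(a_{iv})$ whose rows and columns sum to $1$, put
\[
s(i,v)=\sum_{i'\le i}a_{i'v},\qquad c(i,v)=\sum_{v'\le v}s(i,v'),\qquad x(i,v)=c(i,v)-\max(0,i+v-n).
\]
Call a pair $(i,v)\in[n-1]^2$ a \emph{cell}. The values of $s$ on the cells are affine coordinates on the space of such matrices, and so are the values of $x$. For a magog matrix, $s(i,v)$ is $1$ if $v\in S_i$ and $0$ otherwise, so that $c(i,v)=|S_i\cap[v]|$. Hence $\TS(n)$ is a $0/1$-polytope in the coordinates $s$. In particular every magog matrix is a vertex, as shown in \cite[Theorem 4.7]{HS}.

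Striker \cite{StrikerPoset} identified magog triangles with the order ideals of a poset whose elements are the lattice points of a tetrahedron. We need this poset in explicit coordinates.

\begin{definition}
The \emph{magog poset} $Q_n$ consists of the integer triples $(i,j,v)$ with $1\le j\le i\le n-1$ and $j\le v\le n-1-i+j$. Its covering relations, written as arrows from the smaller element to the larger, are
\[
(i,j,v)\to(i,j,v+1),\qquad (i,j+1,v+1)\to(i,j,v),\qquad (i,j,v)\to(i+1,j+1,v+1),
\]
whenever both ends lie in $Q_n$. The \emph{fiber} of a cell $(i,v)$ is the set of elements of the form $(i,j,v)$.
\end{definition}

The substitution $(\alpha,\beta,\gamma)=(v-j,\,i-j,\,j-1)$ identifies $Q_n$ with the triples of nonnegative integers of sum at most $n-2$, so $|Q_n|=\binom{n+1}{3}$. The three kinds of arrows add $(1,0,0)$, $(0,1,-1)$, and $(0,0,1)$. Each increases $\alpha+2\beta+\gamma$ by one, so they are indeed the covering relations of a graded poset. Every nonzero triple is the head of an arrow, so $(i,j,v)=(1,1,1)$ is the least element. The fiber of $(i,v)$ is given by $\max(1,i+v-n+1)\le j\le\min(i,v)$ and is nonempty.

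We state the correspondence in terms of filters, the complements of order ideals. The first assertion below is from \cite{StrikerPoset}; we include a proof in our coordinates.

\begin{theorem}
\label{thm:filters}
The map $t\mapsto F(t)=\{(i,j,v)\in Q_n : t_{i,j}\le v\}$ is a bijection from magog triangles of order $n$ to filters of $Q_n$. For the magog matrix of $t$, the coordinate $x(i,v)$ is the number of elements of $F(t)$ in the fiber of $(i,v)$.
\end{theorem}
\begin{proof}
Since rows increase strictly, every magog triangle satisfies
\begin{equation}
\label{eq:range}
j\le t_{i,j}\le n-i+j.
\end{equation}
The map $F$ is a bijection from integer arrays satisfying \eqref{eq:range} to subsets of $Q_n$ closed under arrows of the first kind. The two conditions in \eqref{eq:magog} say that for every integer $v$,
\[
t_{i,j+1}\le v+1\ \Longrightarrow\ t_{i,j}\le v,\qquad\qquad t_{i,j}\le v\ \Longrightarrow\ t_{i+1,j+1}\le v+1.
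\]
By \eqref{eq:range}, the first implication is automatic unless $j\le v\le n-1-i+j$, and the second is automatic unless $j\le v\le n-2-i+j$. The remaining instances say exactly that $F(t)$ is closed under arrows of the second and third kinds.

Finally, $c(i,v)$ counts the $j$ with $t_{i,j}\le v$. By \eqref{eq:range} every $j\le i+v-n$ is counted and no $j>v$ is counted. The other values of $j$ in $[i]$ make up the fiber of $(i,v)$.
\end{proof}

\section{The TSSCPP polytope as a projected order polytope}
\label{sec:flows}
We now describe $\TS(n)$ by linear inequalities, first with auxiliary variables and then without them. The tools in this section are standard. The encoding of monotone integer constraints by threshold variables also appears in the work of Hochbaum and Naor \cite{HN}.

Let $G_n$ be the digraph obtained from the arrows of $Q_n$ by adding two vertices $\hat0$ and $\hat1$, an arc $\hat0\to(1,1,1)$, and an arc from each maximal element to $\hat1$. The \emph{order polytope} is
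\[
O(Q_n)=\{y\in\R^{Q_n} : y_p\le y_q\mbox{ for each arc $p\to q$ of $G_n$}\},\qquad\mbox{where } y_{\hat0}=0,\ y_{\hat1}=1.
\]
By a theorem of Stanley \cite{Stanley}, it has dimension $|Q_n|$ and its vertices are the indicator vectors of the filters. For $y\in\R^{Q_n}$ and a cell $(i,v)$, let $\pi(y)(i,v)$ be the sum of $y$ over the fiber of $(i,v)$.

\begin{theorem}
\label{thm:projection}
In the coordinates $x$ we have $\TS(n)=\pi(O(Q_n))$. Thus $\TS(n)$ has dimension $(n-1)^2$, and it is the projection of a polytope defined by at most $3\binom{n+1}{3}+1$ inequalities in $\binom{n+1}{3}$ variables.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:filters}, the linear map $\pi$ sends the vertex set of $O(Q_n)$ onto the set of magog matrices. It therefore sends one convex hull onto the other. The fibers are disjoint and nonempty, so $\pi$ is surjective, which gives the dimension. In $G_n$ at most three arcs leave each element of $Q_n$, and one arc leaves $\hat0$.
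\end{proof}

It follows that membership in $\TS(n)$ is a linear program of size $O(n^3)$. Maximizing a linear function over the magog matrices amounts to finding a filter of maximum weight, which takes one minimum cut computation \cite{Picard}.

To eliminate the variables $y$ we use the following weightings of $G_n$.

\begin{definition}
Let $f$ assign a nonnegative integer to each arc of $G_n$. For $p\in Q_n$, let $\ex_f(p)$ be the total weight leaving $p$ minus the total weight entering $p$. Let $|f|$ be the total weight entering $\hat1$. We call $f$ a \emph{level flow} if $\ex_f$ is constant on each fiber, and we then write $w_f(i,v)$ for its value on the fiber of $(i,v)$.

The \emph{blocks} of $f$ are the strongly connected components of the digraph obtained from $G_n$ by adding the reverse of every arc of positive weight. A block is \emph{inner} if it contains neither $\hat0$ nor $\hat1$.
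\end{definition}

\begin{theorem}
\label{thm:description}
A real $n\times n$ matrix whose rows and columns sum to $1$ lies in $\TS(n)$ if and only if
\begin{equation}
\label{eq:flow}
\sum_{(i,v)\in[n-1]^2}w_f(i,v)\,x(i,v)\le|f|
\end{equation}
for every level flow $f$. Inequality \eqref{eq:flow} defines a facet if and only if $\hat0$ and $\hat1$ lie in different blocks of $f$ and the vectors $\pi(\mathbf 1_B)$, for the inner blocks $B$, span a space of dimension $(n-1)^2-1$.
\end{theorem}
\begin{proof}
For a level flow $f$ and $y\in\R^{Q_n}$, collecting the coefficient of each $y_p$ gives
\begin{equation}
\label{eq:identity}
\sum_{p\to q}f(p\to q)\,(y_q-y_p)=|f|-\sum_{p\in Q_n}\ex_f(p)\,y_p=|f|-\sum_{(i,v)}w_f(i,v)\,\pi(y)(i,v).
\end{equation}
The left side is nonnegative on $O(Q_n)$, so \eqref{eq:flow} holds on $\TS(n)$.

Conversely, write a facet inequality as $\sum w(i,v)x(i,v)\le\mu$ with $w$ integral. By Theorem~\ref{thm:projection}, $\mu$ is the maximum of $\sum w(i,v)\pi(y)(i,v)$ over $O(Q_n)$. Linear programming duality gives nonnegative arc weights $f$ with $|f|=\mu$ and $\ex_f(i,j,v)=w(i,v)$ for all $(i,j,v)\in Q_n$. These weights may be taken integral, since the incidence matrix of a digraph is totally unimodular \cite{Schrijver}. So every facet inequality has the form \eqref{eq:flow}.

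It remains to compute the dimension of the face on which \eqref{eq:flow} is an equality. By \eqref{eq:identity} this face is $\pi(Y)$, where $Y$ is the set of $y\in O(Q_n)$ with $y_p=y_q$ on every arc of positive weight. Equivalently, $Y$ is the set of $y\in O(Q_n)$ which are constant on each block. If $\hat0$ and $\hat1$ share a block, then $Y$ is empty. Otherwise, contracting the blocks gives an acyclic digraph whose only source is the block of $\hat0$ and whose only sink is the block of $\hat1$. Assign values increasing strictly from $0$ to $1$ along a topological ordering of the blocks. This gives a point of $Y$ at which the value on each inner block may be perturbed independently. Hence the affine hull of $Y$ is parallel to the span of the vectors $\mathbf 1_B$ with $B$ inner, and applying $\pi$ proves the criterion.
\end{proof}

For example, when $n=4$ the only fiber with two elements is $\{(2,2,2),(2,1,2)\}$. The weights
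\[
(1,1,1)\xrightarrow{\ 2\ }(2,2,2)\xrightarrow{\ 1\ }(2,2,3)\xrightarrow{\ 1\ }(2,1,2),
\]
with all other weights zero, form a level flow. Its inequality is $2c(1,1)\le c(2,2)$.

\section{Facets from snakes of lattice paths}
\label{sec:facets}
In this section we show that any description of $\TS(n)$ without auxiliary variables must be very long.

\begin{theorem}
\label{thm:count}
The number $\varphi(n)$ of facets of $\TS(n)$ satisfies
\[
2^{\,n^2/40-n}\le\varphi(n)\le n^{2n^2}.
\]
\end{theorem}

The lower bound rests on two lemmas. The first finds a face of $\TS(n)$ whose vertices are families of noncrossing lattice paths together with one extra bit. The second constructs many facets of this face.

Fix an even integer $m\ge0$ and an integer $\ell\ge1$, and put
\[
u=2m+3,\qquad u'=u+2\ell+4,\qquad N=u+u'=4m+2\ell+10.
\]
A \emph{bridge} is a function $h:[0,N]\to\mathbb Z$ with $h(0)=h(N)=0$ and $|h(v)-h(v-1)|=1$ for all $v\in[N]$. Every bridge satisfies $h(v)\le\Lambda(v)$, where $\Lambda(v)=\min(v,N-v)$.

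\begin{definition}
Let $P_{m,\ell}$ be the convex hull of the points $(b,h_0,\ldots,h_m)$ in which $b\in\{0,1\}$, the $h_j$ are bridges with $h_0\le h_1\le\cdots\le h_m$ pointwise, and $h_0(2)=2$ whenever $b=1$. Its coordinates are $b$ and the $h_j(v)$ with $0<v<N$, so it lies in a space of dimension $D=1+(m+1)(N-1)$.
\end{definition}

\begin{lemma}
\label{lem:face}
If $n\ge N+m$, then $P_{m,\ell}$ is affinely isomorphic to a face of $\TS(n)$.
\end{lemma}
\begin{proof}
Let $k=N/2$, and consider the magog triangles whose rows satisfy the following conditions:
\begin{enumerate}
\item $S_i=[n-i+1,n]$ for $i\le k-2$, and $S_i=[i]$ for $i>k+m$;
\item $[n-k+3,n]\subseteq S_{k-1}\subseteq\{1\}\cup[n-k+2,n]$;
\item $[j]\subseteq S_{k+j}\subseteq[N+j]$ for $0\le j\le m$.
\end{enumerate}
These conditions set certain of the functions $s(i,v)$ equal to $0$ or $1$. Since $0\le s\le1$ on $\TS(n)$, they define a face.

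Rows obeying (1)--(3) are specified by the following data. The first entry $t_{k-1,1}$ is $1$ or $n-k+2$, and we put $b=1$ in the first case and $b=0$ in the second. For $0\le j\le m$, the set $T_j=\{v-j: v\in S_{k+j},\ v>j\}$ is an arbitrary $k$-element subset of $[N]$, which we record as the bridge
\[
h_j(v)=2|T_j\cap[v]|-v.
\]

We must determine when these rows satisfy $t_{i+1,a+1}\le t_{i,a}+1$. By \eqref{eq:range}, this inequality is automatic if $t_{i,a}=n-i+a$ or if $t_{i+1,a+1}=a+1$. Two kinds of conditions remain. If $b=1$, we need $t_{k,2}\le2$, that is, $h_0(2)=2$. For $0\le j<m$ and $a\in[k]$, we need the $a$th smallest element of $T_{j+1}$ to be at most the $a$th smallest element of $T_j$, that is, $h_j\le h_{j+1}$. So the vertices of the face correspond to the points defining $P_{m,\ell}$. On the face, $b$ and the $h_j(v)$ are affine functions of the $s(i,v)$ and conversely.
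\end{proof}

Our facets of $P_{m,\ell}$ come from sets of prescribed steps which are incompatible with $b=1$, but become compatible when any one step is released. In this respect they resemble the minimal cover inequalities for knapsack polytopes \cite{Balas}.

\begin{definition}
Write $U$ for a step $+1$ and $W$ for a step $-1$. For each $j\in[0,m]$, choose a word $\omega_j$ made of $\ell$ consecutive pairs, each equal to $UW$ or $WU$. Define a path $g_j:[u,u']\to\mathbb Z$ by its initial height and its steps, read from left to right:
\[
\begin{array}{lll}
j\mbox{ even:}& g_j(u)=4j+4-u,&\mbox{steps } UU\,\omega_j\,UU;\\
j\mbox{ odd:}& g_j(u)=4j+8-u,&\mbox{steps } WW\,\omega_j\,WW.
\end{array}
\]
The \emph{snake} visits the points $(j,v)\in[0,m]\times[u,u']$ row by row, starting at $(0,u)$. It moves to the right in even rows and to the left in odd rows, and it ends at $(m,u')$. A passage from row $j$ to row $j+1$ is a \emph{turn}.

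A step within a row is \emph{marked} if $g$ increases when the snake traverses it. Thus the marked steps are the $U$ steps in even rows and the $W$ steps in odd rows. Let $E$ be the set of marked steps. For the marked step $e$ between $(j,v-1)$ and $(j,v)$, put
\[
\lambda_e(h)=\frac{1-(-1)^j\bigl(h_j(v)-h_j(v-1)\bigr)}{2}.
\]
\end{definition}

For bridges, $\lambda_e$ is $0$ if $h_j$ takes the same step as $g_j$ at $e$, and is $1$ otherwise. Here is a snake with $m=2$, $\ell=1$, $\omega_0=UW$, and $\omega_1=\omega_2=WU$. The arrows show the direction of travel.
\[
\begin{array}{c|rrrrrrr|c}
v&7&8&9&10&11&12&13&\\ \hline
g_2&5&6&7&6&7&8&9&\longrightarrow\\
g_1&5&4&3&2&3&2&1&\longleftarrow\\
g_0&-3&-2&-1&0&-1&0&1&\longrightarrow
\end{array}
\]

\begin{lemma}
\label{lem:snake}
For every choice of $\omega_0,\ldots,\omega_m$, the inequality
\begin{equation}
\label{eq:snake}
b\le\sum_{e\in E}\lambda_e(h)
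\end{equation}
defines a facet of $P_{m,\ell}$. Different choices give different facets.
\end{lemma}
\begin{proof}
We first record the heights of the paths. Relative to the level $4j+6-u$, the path $g_j$ has heights
\[
-2,-1,0,\ldots,0,1,2\quad(j\mbox{ even}),\qquad\qquad 2,1,0,\ldots,0,-1,-2\quad(j\mbox{ odd}),
\]
and all omitted heights lie in $\{-1,0,1\}$. Consecutive levels differ by $4$, and the level of row $m$ is $u$. Also $\Lambda(u)=\Lambda(u')=u$, while $\Lambda(v)\ge u+1$ for $u<v<u'$. This gives three facts.
\begin{enumerate}
\item[(a)] At the turn from row $j$ to row $j+1$, the paths $g_j$ and $g_{j+1}$ have the same height. At every other $v\in[u,u']$ we have $g_{j+1}(v)\ge g_j(v)+2$.
\item[(b)] We have $g_j(v)\ge4-u$ everywhere, with equality at the first point of the snake. Moreover $g_j(v)\equiv v\pmod2$.
\item[(c)] At the last point of the snake, $g_m(u')=u+2$. At every other point, $g_j(v)\le\Lambda(v)$.
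\end{enumerate}

\emph{The inequality is valid.} It suffices to rule out a defining point of $P_{m,\ell}$ with $b=1$ and $\lambda_e=0$ for all $e\in E$. At such a point $h_0(2)=2$, so
\[
h_0(u)\ge2-(u-2)=g_0(u).
\]
The difference $h-g$ never decreases along the snake. Indeed, it is unchanged across a marked step. Across an unmarked step $g$ falls by $1$ and $h$ falls by at most $1$. At a turn $g$ is unchanged by (a), and $h_j\le h_{j+1}$. Hence $h_m(u')\ge u+2>\Lambda(u')$, which is impossible for a bridge.

\emph{Points of equality with $b=1$.} Fix $e\in E$. Let $\tilde g$ equal $g$ at the points which the snake visits before traversing $e$, and equal $g-2$ at the remaining points. Each $\tilde g_j$ is a path with steps $\pm1$. These are the steps of $g_j$, except that the step $e$ is reversed. The two ends of a turn lie on the same side of $e$, so (a) gives $\tilde g_j\le\tilde g_{j+1}$. By (b) and (c), we have $2-u\le\tilde g_j(v)\le\Lambda(v)$ on $[u,u']$.

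Extend each path to $[0,N]$ by
\[
\tilde g_j(v)=\tilde g_j(u)+(u-v)\quad(v<u),\qquad\qquad \tilde g_j(v)=\tilde g_j(u')+(v-u')\quad(v>u'),
\]
and put $h^e_j=\min(\tilde g_j,\Lambda)$. Both $\tilde g_j$ and $\Lambda$ have steps $\pm1$ and are congruent to $v$ modulo $2$, so $h^e_j$ has steps $\pm1$. Since $\tilde g_j(0)$ and $\tilde g_j(N)$ are positive, $h^e_j$ is a bridge. These bridges are ordered, and they agree with $\tilde g$ on $[u,u']$. Finally $\tilde g_0(u)=4-u$, so $h_0^e(2)=2$. Thus $(1,h^e)\in P_{m,\ell}$, with
\begin{equation}
\label{eq:unit}
\lambda_e(h^e)=1,\qquad\lambda_{e'}(h^e)=0\quad\mbox{for all } e'\in E\setminus\{e\}.
\end{equation}

\emph{Points of equality with $b=0$.} Let $K$ be the polytope of real arrays $h$ satisfying
\[
h_j(0)=h_j(N)=0,\qquad |h_j(v)-h_j(v-1)|\le1,\qquad h_j\le h_{j+1},\qquad \lambda_e(h)=0\quad(e\in E).
\]
In the variables $(h_j(v)+v)/2$, each constraint bounds a variable or a difference of two variables by an integer. By total unimodularity \cite{Schrijver}, the vertices of $K$ are integral in these variables, so they are families of bridges. Hence $\{0\}\times K\subseteq P_{m,\ell}$, and \eqref{eq:snake} is an equality on this set.

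We claim that $\dim K=D-1-|E|$. The equations $\lambda_e=0$ are independent, since they fix distinct steps and every row has steps outside $[u,u']$. So it is enough to find a point of $K$ at which $|h_j(v)-h_j(v-1)|<1$ for all steps not in $E$, and $h_j(v)<h_{j+1}(v)$ for $0<v<N$.

Choose a real function $\delta$ on the snake, with $2<\delta<4$, which is constant across marked steps and strictly decreasing across unmarked steps and turns. Put $h=g-\delta$ on $[u,u']$. Extend each $h_j$ linearly on $[0,u]$ and on $[u',N]$ so that it vanishes at $0$ and $N$. The marked steps of $h$ agree with those of $g$. Across an unmarked step of the snake, $h$ changes by $-1$ plus a number strictly between $0$ and $2$. By (b) and (c), we have $|h_j(u)|<u$ and $|h_j(u')|<u$, so the two linear pieces have slopes strictly between $-1$ and $1$. Every value of $\delta$ in row $j+1$ is less than every value in row $j$. Together with (a), this gives $h_j<h_{j+1}$ on $[u,u']$, and hence for all $0<v<N$. This proves the claim.

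\emph{Conclusion.} All the functions $\lambda_e$ vanish on $\{0\}\times K$. By \eqref{eq:unit}, adjoining the points $(1,h^e)$ one at a time raises the dimension of the affine hull each time. So the face defined by \eqref{eq:snake} has dimension at least $(D-1-|E|)+|E|=D-1$. The point $(0,h^e)$ lies in $P_{m,\ell}$ but not in this face. Thus $P_{m,\ell}$ has dimension $D$ and the face is a facet.

The steps $h_j(v)-h_j(v-1)$ with $u<v\le u'$ are linearly independent functions, so the right side of \eqref{eq:snake} determines $E$ and hence the words $\omega_j$. The coefficient of $b$ is always $1$. Therefore different choices give inequalities which are not proportional, and so give different facets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Within its affine hull, a face of a polytope is defined by the facet inequalities of the polytope. So a face has at most as many facets as the polytope itself. There are $2^{\ell(m+1)}$ choices of the words $\omega_j$, and Lemmas~\ref{lem:face} and~\ref{lem:snake} give
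\[
\varphi(n)\ge2^{\ell(m+1)}\qquad\mbox{whenever $m\ge0$ is even, $\ell\ge1$, and } 5m+2\ell+10\le n.
\]
The lower bound in the theorem is trivial for $n\le40$. For $n>40$, take $m=2\lfloor n/20\rfloor$ and $\ell=\lfloor(n-5m-10)/2\rfloor$. Then $m+1\ge n/10-1$ and $\ell\ge n/4-6\ge1$, so $\ell(m+1)\ge n^2/40-n$.

For the upper bound, a $0/1$-polytope of dimension $d$ has at most $d!+2d$ facets, by an argument of B\'ar\'any; see \cite{FKR}. Taking $d=(n-1)^2$ gives $\varphi(n)\le n^{2n^2}$.
\end{proof}

\section{Comparison of the ASM and TSSCPP polytopes}
\label{sec:compare}
Holmlund and Striker found by computation that the graph of $\TS(n)$ still has diameter two at $n=5$, where the graph of the ASM polytope has diameter three \cite[Remark 4.8]{HS}. The least element of $Q_n$ explains this for all $n$.

\begin{theorem}
\label{thm:diameter}
The polytope $\TS(n)$ is a pyramid whose apex is the identity matrix. For $n\ge3$ its graph has diameter exactly two.
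\end{theorem}
\begin{proof}
The fiber of the cell $(1,1)$ consists of the least element $p_0=(1,1,1)$. The only filter containing $p_0$ is $Q_n$ itself, which corresponds to the identity matrix. Thus $x(1,1)$ equals $1$ at the identity matrix and $0$ at all other vertices. So $\TS(n)$ is a pyramid, and its apex is adjacent to every other vertex.

For $n\ge3$, the elements $p_1=(1,1,2)$ and $p_2=(2,2,2)$ each cover only $p_0$. Let $A$, $A_1$, $A_2$, and $A_{12}$ be the magog matrices whose filters are the complements of $\{p_0\}$, $\{p_0,p_1\}$, $\{p_0,p_2\}$, and $\{p_0,p_1,p_2\}$. These are four distinct vertices with $A+A_{12}=A_1+A_2$. Hence $A$ and $A_{12}$ are not adjacent.
\end{proof}

The ASM and TSSCPP polytopes have the same dimension and the same number of vertices, and linear optimization over either takes polynomial time. Their facets behave very differently. For $n\ge3$ the ASM polytope has $4((n-2)^2+1)$ facets \cite{StrikerPolytope}. The number of vertices of either polytope is $2^{O(n^2)}$, so by Theorem~\ref{thm:count} the number of facets of $\TS(n)$ eventually exceeds a fixed positive power of its number of vertices.

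Two finer questions remain. Theorem~\ref{thm:description} identifies the facets through a rank condition, and we do not have a direct combinatorial list of the level flows which satisfy it. We also do not know where $\log\varphi(n)$ lies between the orders $n^2$ and $n^2\log n$.

\end{document}
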